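\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\Q}{\mathcal Q}
\newcommand{\tl}{\trianglelefteq}
\newcommand{\Loop}{\mathrm{Loop}}
\newcommand{\Forest}{{}^{\sqcup}\mathrm{Loop}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\HJ}{\mathcal H}

\begin{document}

\title[The Wadge degrees of $C$-measurable functions]{The Wadge degrees of bqo-valued $C$-measurable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kihara and Montalb\'an described the Wadge degrees of Borel functions from $\om^\om$ to a better quasi-order by nested labeled forests. Assuming $\mathbf\Pi^1_2$-determinacy, we extend this description to the functions measurable for the least $\sigma$-algebra that contains the open sets and is closed under the Suslin operation. The nesting is now indexed by the ordinals below the $\om_1$-th uniform indiscernible. One new constructor, which describes transfinite sequences of mind changes, is necessary and sufficient.
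\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wadge \cite{Wad} compared sets of reals by continuous reduction and found that the resulting order on the Borel sets can be written down completely. The same comparison makes sense for functions into any quasi-order $\Q$.

\begin{definition}
For $A,B\colon\om^\om\to\Q$, write $A\leq_w B$ if some continuous $\theta\colon\om^\om\to\om^\om$ satisfies $A(x)\leq_\Q B(\theta(x))$ for all $x$.
\end{definition}

Sets are the case of a two-element antichain, and Louveau \cite{Lou} and Duparc \cite{Dup} gave explicit names to their Borel degrees. Van Engelen, Miller and Steel \cite{EMS} proved that the Borel $\Q$-valued functions form a better quasi-order (bqo) whenever $\Q$ does. For finite antichains, Selivanov \cite{Sel07} identified the $\mathbf\Delta^0_2$ degrees with labeled forests. The Borel case was completed by the following theorem. Here, as below, an isomorphism of quasi-orders means an isomorphism of their quotients.

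\begin{theorem}[Kihara--Montalb\'an \cite{KM}]\label{thm:KM}
Let $\Q$ be a bqo and $\xi<\om_1$. The Wadge order on the $\mathbf\Delta^0_{1+\xi}$-measurable $\Q$-valued functions is isomorphic to the homomorphism order on the $\xi$-fold nested $\Q$-labeled forests.
\end{theorem}

Kihara and Selivanov \cite{KS} extended this to coarser reducibilities, still on Borel functions. The descriptions we know of beyond the Borel world concern sets. Carroy, Medini and M\"uller \cite{CMM} showed under determinacy that all non-self-dual Wadge classes are generated from those closed under Borel preimages. Fournier \cite{Fou} studied the degrees of differences of coanalytic sets. Kihara \cite{Kih} reproved the Kechris--Martin theorem that the $\om$-th level of the decreasing difference hierarchy of coanalytic sets has rank $\om_2$. He did so by viewing these sets as hyperarithmetical processes with finitely many mind changes, controlled by trees on $\om_1$.

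In this paper we describe the $\Q$-Wadge degrees throughout the \emph{$C$-sets}, the least $\sigma$-algebra that contains the open sets and is closed under the Suslin operation. We work in $\mathsf{ZF}+\mathsf{DC}+\mathbf\Pi^1_2$-determinacy. We take $\Q$ to be a countable bqo, with domain contained in $\om$. As in the Borel case, this covers functions with countable range in any bqo.

Our names are terms built with arrows $\to_\ell$, where the \emph{level} $\ell$ measures the complexity of the tests that may cause a change of mind. Let $u_1=\om_1,u_2,\dots$ be the uniform indiscernibles. The levels are the ordinals below $u_{\om_1}$. At the levels $u_{\mu+1}$ there is a new constructor, which we call a \emph{loop}. Section \ref{sec:terms} defines the resulting set $\Forest(\Q)$ of forests, and a relation $\tl$ on it by recursion on terms.

\begin{theorem}\label{thm:main}
The Wadge order on the $C$-measurable functions $\om^\om\to\Q$ is isomorphic to $(\Forest(\Q),\tl)$.
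\end{theorem}

The isomorphism also holds level by level. Call $A$ \emph{$(\mu,\xi)$-measurable} if, relative to some oracle, $A(x)$ is uniformly computable from the $\xi$-th Turing jump of the $\mu$-th hyperjump of $x$. Put $\lambda_0=0$, put $\lambda_\mu=u_\mu+1$ for successor $\mu$, and put $\lambda_\mu=u_\mu$ for limit $\mu$.

\begin{theorem}\label{thm:levels}
For $\mu,\xi<\om_1$, the Wadge order on the $(\mu,\xi)$-measurable functions $\om^\om\to\Q$ is isomorphic to $\tl$ on the forests in $\Forest(\Q)$ all of whose arrows have level below $\lambda_\mu+\xi$.
\end{theorem}

The case $\mu=0$ is Theorem \ref{thm:KM}, which needs no determinacy hypothesis. The case $\mu=1$ covers the $\sigma$-algebra generated by the analytic sets. Already there, nested forests do not suffice, even with uncountable levels and branching (Proposition \ref{prop:needed}). We do not obtain a description of the degrees of \emph{all} functions under $\mathsf{AD}$, and we leave that problem open.

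Both theorems follow from three propositions.

\begin{proposition}\label{prop:meas}
To each $F\in\Forest(\Q)$ one can assign a $C$-measurable function $\Omega_F$, well defined up to Wadge equivalence. It can be taken $(\mu,\xi)$-measurable if the arrows of $F$ have level below $\lambda_\mu+\xi$.
\end{proposition}

\begin{proposition}\label{prop:order}
$F\tl G$ if and only if $\Omega_F\leq_w\Omega_G$.
\end{proposition}

\begin{proposition}\label{prop:onto}
Every $(\mu,\xi)$-measurable function is Wadge equivalent to $\Omega_F$ for some $F$ whose arrows have level below $\lambda_\mu+\xi$.
\end{proposition}

This division follows \cite{KM}, but we do not use their jump inversion. We take a minimal forest above a given function and lower it if it is not exact, in the spirit of the analysis of ambiguous classes in \cite{Wad,Lou,DGHT}. The lowering (Lemma \ref{lem:meet}) is carried out on infinitary formulas, inside a countable model with measurable cardinals. Iterating these cardinals to the admissible ordinals of a real turns terms into functions. Iterating them to the uniform indiscernibles makes the terms independent of the model.

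\section{The $\Q$-Wadge degrees}

\subsection{The hierarchy of $C$-measurable functions}

Let $\HJ^\mu(y)$ be the $\mu$-th hyperjump of $y$, and let $h^{(\xi)}$ be the $\xi$-th Turing jump of $h$, with joins at limits in both cases. Thus $A$ is $(\mu,\xi)$-measurable if, for some real $z$ that computes codes for $\mu$ and $\xi$, one Turing functional computes $A(x)$ from $\HJ^\mu(z\oplus x)^{(\xi)}$. The hyperjump is $C$-measurable, the $C$-measurable maps are closed under composition, and one hyperjump decides a Suslin operation. Hence $A$ is $C$-measurable exactly when it is $(\mu,0)$-measurable for some $\mu<\om_1$.

We use standard hyperarithmetic theory and admissibility from \cite{AK,Bar,Sac}. If $a$ is an index of a well-order recursive in a given oracle, then $|a|$ is its order type.

\subsection{Games and well-foundedness}

For $R\subseteq\Q^2$, write $A\leq_RB$ if some continuous $\theta$ satisfies $A(x)\mathrel RB(\theta(x))$ for all $x$. Let $p\mathrel{R^\perp}q$ mean that $q\mathrel Rp$ fails. We abbreviate $(\leq_\Q)^\perp$ to $\perp$.

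\begin{lemma}\label{lem:wadge}
For $C$-measurable functions, $B\not\leq_wA$ implies $A\leq_\perp B$. Moreover, $\leq_w$ is well-founded on these functions.
\end{lemma}

\begin{proof}
The $C$-sets are $\mathbf\Delta^1_2$, so the Lipschitz game for $B\leq_wA$ is determined. A winning strategy for Player I is a contraction witnessing $A\leq_\perp B$.

The rest is the argument of \cite{EMS}. Given $A_0>_wA_1>_w\cdots$, choose contractions $\sigma_{mn}$ witnessing $A_n\leq_\perp A_m$ for $m<n$. For $X=\{n_0<n_1<\cdots\}$, let $x_X$ be the limit of $\sigma_{n_0n_1}\circ\sigma_{n_1n_2}\circ\cdots$, and put $f(X)=A_{n_0}(x_X)$. Then $f(X)\not\leq_\Q f(X\setminus\{n_0\})$ for all $X$. The fibers of $f$ are $C$-sets, hence completely Ramsey \cite{Ell}. By fusion, $f$ is continuous on some $[Z]^\om$. This is impossible as $\Q$ is a bqo.
\end{proof}

\subsection{Models and uniform indiscernibles}

A \emph{model} is a transitive $M=L_\theta[z,\vec U]\models\mathsf{ZFC}$ containing $\Q$, all of whose linear iterates are well-founded. Here $z$ is a real, $\vec U=(U_\mu)_{\mu<\nu}$, the ordinal $\nu$ is a limit and is countable in $M$, and $U_\mu$ is in $M$ a normal measure on $\ka_{\mu+1}$. The sequence $\ka_0=\om<\ka_1<\cdots$ is increasing and continuous. By \cite[Theorem 2.1]{MSW}, our hypothesis implies that $M_1^\#(z)$ exists and is $\om_1$-iterable for every real $z$. So every real belongs to countable models with arbitrarily large $\nu<\om_1$. Each countable model comes with a fixed real $m$ coding its elementary diagram.

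Let $j\colon M\to M(\vec\alpha)$ be the iteration whose $\mu$-th \emph{block} applies the image of $U_\mu$ exactly $\alpha_{\mu+1}$ times, the blocks being taken in order. Let $c^\mu_\delta$ be the $\delta$-th critical point of block $\mu$. We recall the basic facts \cite{Kun}.
\begin{enumerate}
\item[(I1)] Every element of $M(\vec\alpha)$ has the form $j(f)(c^{\mu_1}_{\delta_1},\dots,c^{\mu_n}_{\delta_n})$. The truth of a formula about such elements is computed from $m$, the functions, the blocks, and the order pattern of the \emph{indices} $\delta_i$. In particular, if $\vec\alpha\leq\vec\alpha'$ pointwise, these expressions define an elementary embedding $M(\vec\alpha)\to M(\vec\alpha')$.
\item[(I2)] For $\delta<\alpha_{\mu+1}$, the expressions using only the blocks before $\mu$ and the indices below $\delta$ in block $\mu$ form an elementary \emph{hull}. It is isomorphic to the iterate at that time, and it meets $j(\ka_{\mu+1})$ in $c^\mu_\delta$. So it contains all members of each of its elements of size less than $j(\ka_{\mu+1})$.
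\item[(I3)] For limit $\alpha_{\mu+1}$, the critical points of block $\mu$ are club in $j(\ka_{\mu+1})$. A set in $j(U_\mu)$ that lies in the hull above contains $c^\mu_{\delta'}$ for all $\delta'\geq\delta$.
\end{enumerate}

The uniform indiscernibles are the ordinals that are Silver indiscernibles for every $L[z]$, $z$ a real. Put $u_0=\om$. It is standard that their enumeration is continuous, that $u_{\mu+1}=\sup_z(u_\mu^+)^{L[z]}$ has uncountable cofinality, and that each ordinal below $u_{\om_1}$ is definable in some $L[z]$ from $z$ and finitely many $u_\mu$ with $\mu<\om_1$. Let $\mathcal C$ be the predicate for the club filters on the ordinals $u_{\mu+1}$. Write $j_M$ for the iteration map $M\to M(\vec u)$.

\begin{lemma}\label{lem:global}
For countable $M$, we have $j_M(\ka_\mu)=u_\mu$, and $M(\vec u)=L_\theta[z,\mathcal C]$ for some $\theta<u_{\nu+1}$. Conversely, every element of a structure $L_{u_\rho}[z,\mathcal C]$, with $z$ a real and $\rho<\om_1$, is in the range of some $j_M$ such that $M(\vec u)$ contains that structure.
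\end{lemma}

\begin{proof}
Let $u_\mu\leq\delta<u_{\mu+1}$. An iterate whose blocks have length at most $\delta$ embeds into the one whose blocks all have length $\delta$. The latter has size $|\delta|$ in $L[m]$, so it has height less than $u_{\mu+1}$. This bounds the critical points of block $\mu$, and also $\theta$. By (I3), the measures become the club filters.

An element of $L_{u_\rho}[z,\mathcal C]$ is definable there from $z$ and an ordinal. That ordinal is definable from a real $z'$ and finitely many $u_\mu$. Take $M$ containing $z,z'$, with $\nu$ large enough.
\end{proof}

A model $M'$ \emph{absorbs} $M$ if $m\in M'$ and $\nu'>\nu$. Any countably many countable models are absorbed by a single countable model. If $M'$ absorbs $M$, then $M(\vec\ka')\in M'$, its measurable cardinals are the $\ka'_{\mu+1}$, and its measures agree with those of $M'$. The image $a'\in M(\vec\ka')$ of $a\in M$ is called the \emph{copy} of $a$. It satisfies $j_{M'}(a')=j_M(a)$.

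\section{Nested trees with loops}\label{sec:terms}

\subsection{Language and terms}

The term $b\to_\ell F$ describes a procedure that follows $b$ unless a test of level $\ell$ tells it to follow a member of $F$. The tests are $\mathbf\Sigma^0_{1+\ell}$ for countable $\ell$, coanalytic for $\ell=\om_1$, open in the hyperjump for $\ell=\om_1+1$, and so on. For countable levels these are the terms of \cite{KM}, with the levels written on the nodes as in \cite{DGHT}. Their operation $\langle\cdot\rangle^{\om^\alpha}$ adds $\om^\alpha$ on the left to every level.

Coanalytic tests succeed at ordinal times, so a procedure can notice that it has changed its mind infinitely often, and then go on. To describe this, we let the current guess be a leaf of a well-founded tree. When the choice of a child of $v$ has been revised infinitely often, an ancestor $k(v)$ must be abandoned. If $k(v)$ is the root and this happens at time $\beta$, the procedure continues with a term $B^v_\beta$.

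Fix an increasing continuous sequence $\ka_0=\om<\ka_1<\cdots$ and a filter on each $\ka_{\mu+1}$, to which ``a.e.'' refers. The \emph{levels} are the ordinals below $\sup_\mu\ka_\mu$. The levels $\ka_{\mu+1}$ are \emph{long}, and the others are \emph{short}. The letter $\ka$ always denotes a long level, and $|\ell|$ means the cardinality of $\max(\ell,\om)$. Define $\lambda_\mu$ as in the introduction, with $\ka_\mu$ for $u_\mu$. The levels in $[\lambda_\mu,\ka_{\mu+1}]$ form \emph{stage} $\mu$. Trees are ordered by $\preceq$, with the root least, and a node that is not a leaf is \emph{inner}.

\begin{definition}
Each $q\in\Q$ is a term of level $\infty$. The terms of level $\ell$ are the expressions $L\to_\ell F$ such that:
\begin{enumerate}
\item $F$ is a set of at most $|\ell|$ terms of level at least $\ell$.
\item $L$, the \emph{loop}, is a well-founded tree of size at most $|\ell|$. Each leaf $v$ is labeled by a term $b_v$ of level greater than $\ell$. If $\ell$ is short, $L$ has only one node.
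\item Each inner node $v$ has a \emph{pointer} $k(v)\preceq v$.
\item If $k(v)$ is the root, we call $v$ \emph{root-pointing}. Such a node is labeled by a sequence $(B^v_\beta)_{\beta<\ell}$ of terms, where $B^v_\beta$ has level at least $\beta+2$ and $\Comp_\ell(B^v_\beta)\subseteq F$.
\end{enumerate}
Here the set $\Comp_\ell(t)$ of \emph{$\ell$-components} is $\{t\}$ if $t$ has level at least $\ell$. Otherwise it consists of the $\ell$-components of the leaf labels of $t$ and of the terms to the right of its arrow.
\end{definition}

We identify a one-node loop with its label. The $b_v$, the $B^v_\beta$ and the members of $F$ all count as subterms.

Inside a model, we use its own cardinals and measures. In the universe, we use $\ka_\mu=u_\mu$ and the club filters. Let $\Loop(\Q)$ consist of the objects that are terms in the sense of some $L_{u_\rho}[z,\mathcal C]$, with $z$ a real and $\rho<\om_1$. By Lemma \ref{lem:global}, these are exactly the $j_M(t)$ with $t$ a term of a countable model $M$. Let $\Forest(\Q)$ be the set of nonempty countable subsets of $\Loop(\Q)$, which we call \emph{forests}.

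\subsection{Quasi-ordering the terms}

\begin{definition}\label{def:order}
For $p,q\in\Q$, let $p\tl_Rq$ mean $p\mathrel Rq$. For other terms $s,t$, let $\ell$ be the smaller of their levels. Write $s=L\to_\ell F$ and $t=L'\to_\ell F'$, reading a term $b$ of higher level as $b\to_\ell\emptyset$. Then
\[
s\tl_Rt\iff(\exists f'\in F')\;s\tl_Rf'\quad\text{or}\quad\bigl[L\tl_RL'\text{ and }(\forall f\in F)\;f\tl_Rt\bigr].
\]
Here $L\tl_RL'$ means that there is a $\preceq$-preserving map $h\colon L\to L'$, called a \emph{homomorphism}, with the following properties.
\begin{enumerate}
\item If $v$ is a leaf, then so is $h(v)$, and $b_v\tl_Rb_{h(v)}$.
\item If $v$ and $h(v)$ are inner, then $h(a)\prec k(h(v))$ for all $a\prec k(v)$.
\item If $h(v)$ is root-pointing, then so is $v$, and $B^v_\beta\tl_RB^{h(v)}_\beta$ for a.e.\ $\beta$.
\end{enumerate}
We omit $R$ when it is $\leq_\Q$. For forests, $F\tl G$ means $(\forall s\in F)(\exists t\in G)\;s\tl t$.
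\end{definition}

The conditions on $h(v)$ involve only the values of $h$ below $v$. So the existence of $h$ is decided by a well-founded recursion, and $\tl_R$ is absolute between $M(\vec u)$ and the universe. Transitivity will follow from Proposition \ref{prop:order}.

\begin{lemma}\label{lem:comp}
\begin{enumerate}
\item If $t$ has level at least $\ell$ and every $\ell$-component of $g$ is $\tl_Rt$, then $g\tl_Rt$.
\item If $g\tl_Rt$, then every $\ell$-component of $g$ is $\tl_R$ some $\ell$-component of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use induction on $g$ and the constant homomorphism. For (2), use induction on the pair; there is nothing to prove if both levels are at least $\ell$. In the first alternative of Definition \ref{def:order}, apply the induction hypothesis to $(g,f')$. In the second, apply it to the pairs $(b_v,b_{h(v)})$ and $(f,t)$.
\end{proof}

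\begin{lemma}\label{lem:dual}
For any terms $s,t$ of a model, $s\tl_Rt$ or $t\tl_{R^\perp}s$.
\end{lemma}

\begin{proof}
We use induction on the pair, the case of two constants being clear. Suppose that $L\tl_RL'$. Either $f\tl_Rt$ for all $f\in F$, or $t\tl_{R^\perp}f$ for some $f\in F$, and we are done in both cases. By symmetry, it remains to show that $L\tl_RL'$ or $L'\tl_{R^\perp}L$.

Let Player I climb $L$ and Player II climb $L'$, one step at a time, starting at the roots. At a position $(v,v')$, the turn is decided as follows.
\begin{itemize}
\item If both nodes are leaves, the game ends, and II wins if $b_v\tl_Rb_{v'}$.
\item If exactly one is a leaf, the other player moves.
\item If both are root-pointing, I moves if $B^v_\beta\tl_RB^{v'}_\beta$ a.e., and II moves otherwise.
\item In the remaining case, I moves if $k(v)$ was entered before $k(v')$, and II moves otherwise.
\end{itemize}
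All plays are finite, so the game is determined.

Suppose II has a winning strategy. Let I climb to $v$, and let $h(v)$ be II's node when I is next to move or the game ends. This map is monotone and satisfies (1) and (3). For $a\prec k(v)$, the node $h(a)$ had been reached by the time $k(v)$ was entered. If $h(v)$ is inner, then $k(h(v))$ was entered later. This gives (2). If I has a winning strategy, the symmetric construction and the induction hypothesis give $L'\tl_{R^\perp}L$.
\end{proof}

\section{The associated pointclasses}\label{sec:classes}

Fix a countable model $N$. In this section, formulas, terms and families of them belong to $N$ unless we say otherwise.

\subsection{Formulas and points}

We use infinitary propositional formulas about a real $x$. An \emph{$\ell$-basic} formula is a finite conjunction of atoms $x(n)=i$ and of $\Pi_{\ell'}$ formulas with $\ell'<\ell$. A $\Sigma_\ell$ formula is a disjunction of at most $|\ell|$ many $\ell$-basic formulas, and a $\Pi_\ell$ formula is the negation of one. Up to tautological equivalence, the negation of an $\ell$-basic formula is $\Sigma_\ell$, and the $(\ell+1)$-basic formulas are the $\Pi_\ell$ formulas. The $\ka$-basic formulas are closed under Boolean operations of size less than $\ka$.

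For a $\Pi_\ka$ formula $C=\neg\bigvee_{i<\ka}W_i$, put $C[\beta]=\neg\bigvee_{i<\beta}W_i$. This is $\Pi_\beta$ for a.e.\ $\beta$. We index all families of size at most $\ka$ by ordinals below $\ka$. Two indexings have the same initial segments on a club, and we use this and normality without comment.

\begin{definition}
A real $x$, not necessarily in $N$, is a \emph{point} if
\begin{equation}\label{eq:point}
(\forall\beta\in E)(\exists i<\beta)\;x\models C^i[\beta]\quad\Longrightarrow\quad(\exists i<\ka)\;x\models C^i
\end{equation}
for every long $\ka$, every measure one set $E\subseteq\ka$, and every sequence $(C^i)_{i<\ka}$ of $\Pi_\ka$ formulas.
\end{definition}

Condition \eqref{eq:point} is a form of admissibility of $\ka$ relative to $x$, and it resembles the axioms of Woodin's extender algebra. Each instance is a $\Sigma_{\ka+1}$ formula. It holds for all reals in an extension of $N$ by a forcing of size less than $\ka$, since $\ka$ stays regular and $E$ stationary there.

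We identify a formula with its set of points. That a formula has a point is a $\Sigma^1_1$ statement about any code for a large initial segment of $N$. By absoluteness and the homogeneity of the collapse, inclusion between formulas is therefore definable in $N$.

We construct points by the usual method of consistency properties. An \emph{$\ell$-test} is a $\Sigma_{\ell'}$ formula true at all points, where $\ell'\leq\ell$ is zero or a successor.

\begin{lemma}\label{lem:generic}
Let $\mathcal G$ be a set of $\ell$-basic formulas in an extension of $N$ by a forcing of size at most $2^{|\ell|}$. Suppose that any finitely many members of $\mathcal G$ have a common point, and that $\mathcal G$ contains a disjunct of each $\ell$-test. Then some real satisfies exactly the $\ell$-basic formulas in $\mathcal G$, and satisfies \eqref{eq:point} for all $\ka\neq\ell$.
\end{lemma}

\begin{proof}
The atoms in $\mathcal G$ define a real $x$. We show by induction on levels that $x$ satisfies each $W\in\mathcal G$. Let $\neg\bigvee_iW_i$ be a conjunct of $W$. Then $W_i\notin\mathcal G$, so the test $W_i\vee\neg W_i$ puts a disjunct of $\neg W_i$ in $\mathcal G$. That disjunct has lower level, so it is true at $x$.

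The tests $W\vee\neg W$ now show that every true $\ell$-basic formula is in $\mathcal G$. For $\ka<\ell$ the instances of \eqref{eq:point} are tests, and for $\ka>\ell$ the forcing is small.
\end{proof}

An \emph{ideal} at a short level $\ell$ is a nonempty, downward closed family $\mathcal I$ of $\ell$-basic sets such that $W\in\mathcal I$ whenever $W\cap W_i\in\mathcal I$ for all disjuncts $W_i$ of some $\ell$-test. Lemma \ref{lem:generic} gives the following at once.

\begin{corollary}\label{cor:ideal}
Forcing with the $\ell$-basic sets outside a proper ideal $\mathcal I$ adds a point that lies in every member of the generic filter and in no member of $\mathcal I$.
\end{corollary}

At long levels we need another notion. A \emph{net} is a well-founded forest of size at most $\ka$ whose nodes $p$ carry $\Pi_\ka$ sets $C^p$, decreasing along $\preceq$. The \emph{remainder} of $p$ at time $\beta$ is
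\[
Z^p_\beta=C^p[\beta]\setminus\bigcup\{C^r[\beta]:r\text{ is a child of }p\text{ with index below }\beta\}.
\]
It is $\Pi_{\beta+1}$ for a.e.\ $\beta$. By \eqref{eq:point},
\begin{equation}\label{eq:child}
\text{if $x\in C^p$ and $x\notin Z^p_\beta$ for a.e.\ $\beta$, then $x\in C^r$ for some child $r$ of $p$.}
\end{equation}
We say that $(C^i)$ \emph{covers $C$ diagonally} if $C[\beta]\subseteq\bigcup_{i<\beta}C^i[\beta]$ for a.e.\ $\beta$. This implies $C\subseteq\bigcup_iC^i$.

\begin{lemma}\label{lem:long}
Let $D$ be $\Pi_\ka$.
\begin{enumerate}
\item If $D=\emptyset$, then $D[\delta]=\emptyset$ for some $\delta<\ka$.
\item Suppose that a nonempty family $\mathcal D$ of $\Pi_\ka$ sets covers $D$. Then there is a net with a single root, carrying $D$, such that each leaf carries a subset of a member of $\mathcal D$, and $Z^p_\beta\cap C^p=\emptyset$ a.e.\ for each inner $p$.
\end{enumerate}
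\end{lemma}

\begin{proof}
For a $\Pi_\ka$ formula $C$ and a $\ka$-basic $W$, write $C\sqsubseteq W$ if $C[\delta]\subseteq W$ for some $\delta<\ka$. Say that $(C^i)_{i<\ka}$ \emph{traps} $C$ if $C\sqsubseteq\bigcup_{i<\beta}C^i[\beta]$ a.e. Let $\mathcal J$ be a nonempty family of $\Pi_\ka$ formulas that contains every formula trapped by a sequence of its members. We claim that each $D\notin\mathcal J$ has a point outside $\bigcup\mathcal J$.

Force below $D$ with the $\Pi_\ka$ formulas outside $\mathcal J$, where $K'$ extends $K$ if $K'\sqsubseteq K[\delta]$ for all $\delta$. Let $\mathcal G$ consist of the $W$ such that $K\sqsubseteq W$ for some $K$ in the generic filter. If $C=\neg\bigvee_iW_i$, then $K$ is trapped by $K\wedge C$ together with the formulas $K\wedge W_i$. Therefore:
\begin{equation}\label{eq:dense}
\text{if $K\notin\mathcal J$ and $K\wedge C\in\mathcal J$, then $K\wedge W_i\notin\mathcal J$ for some $i$.}
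\end{equation}
Applied to negations of tests, this shows that Lemma \ref{lem:generic} gives a real $x$. It satisfies every condition in the filter. Applied to $C\in\mathcal J$, it shows that $x$ satisfies no member of $\mathcal J$.

Consider an instance of \eqref{eq:point} at $\ka$, and let $C$ be its hypothesis, which is a $\Pi_\ka$ formula. Given a condition $K$, either some $K\wedge C^i$ is a condition, or these formulas all lie in $\mathcal J$. In the second case $K\wedge C\in\mathcal J$, since they trap it, and \eqref{eq:dense} gives an extension of $K$ that refutes $C$. By density, $x$ satisfies the instance. This proves the claim.

For (1), take $\mathcal J=\{C:C\sqsubseteq\emptyset\}$, which is closed under trapping by the regularity of $\ka$. For (2), let $\mathcal J$ be the closure under trapping of the $\Pi_\ka$ subsets of members of $\mathcal D$. The claim gives $D\in\mathcal J$. Take a derivation of this, and intersect each set in it with those below it.
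\end{proof}

By (1), $C\subseteq C'$ implies $C[\beta]\subseteq C'[\beta]$ a.e. So, for a.e.\ $\beta$, the remainders depend only on the sets in a net and not on the formulas chosen for them.

\subsection{Bounding a function by a term}

\begin{lemma}\label{lem:formulas}
Let $f$ be a continuous map coded in $N$, and let $\mu<\nu$. For a point $x$, put $h_\mu=\HJ^\mu(f(x))$. Let $\xi<\ka_{\mu+1}$.
\begin{enumerate}
\item Each bit of $h_\mu$ is $\Sigma_{\lambda_\mu}$, and so is its negation. Also $\om_1^{h_\mu}\leq\ka_{\mu+1}$.
\item ``$a$ is an $h_\mu$-recursive well-order and $|a|\leq\xi$'' is $\Pi_{\lambda_\mu+\xi+n}$ for some finite $n$. For limit $\xi$ we can take $n=1$.
\item For each $a$, a statement c.e.\ in the jump of $h_\mu$ along $a$ is expressed, at the points where $|a|\leq\xi$, by a $\Sigma_{\lambda_\mu+\xi}$ formula.
\item First-order statements about $L_\xi[h_\mu]$ are $\ka_{\mu+1}$-basic.
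\end{enumerate}
The formulas are defined uniformly in $N$.
\end{lemma}

\begin{proof}
Given the claim about bits, (2)--(4) follow by the usual recursion on $\xi$. For (2), use that $|a|\leq\xi$ exactly when each proper initial segment has type at most some $\zeta<\xi$. At a limit step of (3), use (2) to split into cases according to the types of the initial segments queried.

Suppose that $|a|=\ka_{\mu+1}$ at some point. Then \eqref{eq:point} fails there for the formulas ``$n$ is in the field of $a$ and its position is not below $\ka_{\mu+1}$'', $n<\om$. So $\om_1^{h_\mu}\leq\ka_{\mu+1}$, and the bits of $h_{\mu+1}$ are $\Sigma_{\ka_{\mu+1}}$ by (2). This carries the induction on $\mu$; the limit steps are joins.
\end{proof}

Say that $A$ is \emph{coded in $N$} if it is $(\mu,\xi)$-measurable with $\mu<\nu$ and with an oracle in $N$. Its fibers are then $\Sigma_{\lambda_\mu+\xi}$ sets. Fix such an $A$. We now define what it means for $A$ to be bounded by $t$ on $Y$. Like Selivanov \cite{Sel22}, we use covers, which need not be disjoint.

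\begin{definition}
For a formula $Y$, we define $Y\Vdash_Rt$ by recursion on $t$. We write $Y\Vdash^\ell_RF$ if $Y$ is covered by at most $|\ell|$ many $\ell$-basic sets $W$, each satisfying $Y\cap W\Vdash_Rf$ for some $f\in F$.
\begin{enumerate}
\item $Y\Vdash_Rq$ if $A(x)\mathrel Rq$ for all $x\in Y$.
\item $Y\Vdash_RL\to_\ell F$ if there is a $\Pi_\ell$ set $K$ such that $Y\setminus K\Vdash_R^\ell F$ and $L$ is realized on $(Y,K)$.
\end{enumerate}
A one-node loop $b$ is \emph{realized} on $(Y,K)$ if $Y\cap K\Vdash_Rb$. In general, a \emph{realization} is a net $T$ with one root, carrying $K$, and a map $p\mapsto\bar p$ from $T$ to $L$ that sends the root to the root and children to children. We call $p$ \emph{terminal} if $\bar p$ is a leaf. Otherwise $k(p)\preceq p$ denotes the node mapped to $k(\bar p)$. We require:
\begin{enumerate}
\item[(a)] If $p$ is terminal, then $Y\cap C^p\Vdash_Rb_{\bar p}$.
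\item[(b)] If $k(p)$ is not the root, then $Y\cap Z^p_\beta\cap C^{k(p)}=\emptyset$ a.e.
\item[(c)] If $k(p)$ is the root, then $Y\cap Z^p_\beta\Vdash_RB^{\bar p}_\beta$ a.e.
\end{enumerate}
\end{definition}

We drop $R$ when it is fixed. These relations are definable in $N$ and persist when $Y$ shrinks. They also pass to copies in an absorbing model, whose points are points of $N(\vec\ka')$.

If $Y\cap K=\emptyset$, then any loop is realized on $(Y,K)$: take one path to a leaf and put $K$ on each node. This shows at the same time, by induction, that $\emptyset\Vdash t$ for all $t$. Note also that $Y\Vdash b$ is equivalent to $Y\Vdash b\to_\ell\emptyset$.

Call a realization \emph{tight} if the equation in (b) holds for all nonterminal $p$. By \eqref{eq:child} and induction, $Y\cap C^p$ is then covered by the sets of the terminal nodes above $p$.

\begin{lemma}\label{lem:tight}
If $Y\Vdash t$, then $Y\Vdash^\ell\Comp_\ell(t)$ for every $\ell$. If $t$ is not a constant, the witness for $Y\Vdash t$ can be chosen tight.
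\end{lemma}

\begin{proof}
We use induction on $t$. For $t=L\to_\ka F$, let $O$ be the union of the sets $Z^p_\beta$ such that $p$ is root-pointing and $Y\cap Z^p_\beta\Vdash B^{\bar p}_\beta$. It is $\Sigma_\ka$, and $Y\cap O\Vdash^\ka F$ by the induction hypothesis. Removing $O$ from all sets of the net only shrinks the remainders, and it gives a tight witness.

Now suppose that $t$ has level below $\ell$. Then $Y$ is covered by the terminal sets and by a cover of $Y\setminus K$, which we may take disjoint from $K$. These sets are $\ell$-basic. Apply the induction hypothesis on each of them.
\end{proof}

\begin{lemma}\label{lem:glue}
\begin{enumerate}
\item Let $t=L\to_\ell F$ and let $K_*$ be $\Pi_\ell$. If $Y\setminus K_*\Vdash^\ell\{t\}$ and $L$ is realized on $(Y,K_*)$, then $Y\Vdash t$.
\item If $t$ has level at least $\ell$ and $Y\Vdash^\ell\{t\}$, then $Y\Vdash t$.
\end{enumerate}
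\end{lemma}

\begin{proof}
We use induction on $t$. Part (2) is trivial for constants, and otherwise it follows from (1) with $K_*=\emptyset$.

For (1), write $K_*=\neg\bigvee_jV_j$. Cover $Y\setminus K_*$ by $\ell$-basic sets $W_i$ such that $Y\cap W_i\Vdash t$, with witnesses $K_i$. Let $K$ be the complement of $\bigcup_i(W_i\setminus K_i)$. Then $Y\setminus K\Vdash^\ell F$. The sets
\[
K_*,\qquad W_i\cap K_i,\qquad V_j\setminus\bigcup\nolimits_iW_i
\]
cover $K$, and they do so diagonally if $\ell$ is long. For each such set $C$, the loop $L$ is realized on $(Y,C)$; note that sets of the third kind miss $Y$.

If $L$ is a single node $b$, apply (2) to $b$ at level $\ell+1$. Otherwise, intersect all these realizations with $K$ and merge their roots into one root carrying $K$. Only (c) at the root needs checking. For a.e.\ $\beta$, its remainder is covered by the remainders of the old roots with index below $\beta$. These are $(\beta+2)$-basic, so (2) applies to the $\beta$-th label of the root.
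\end{proof}

\begin{lemma}\label{lem:mono}
If $Y\Vdash_=s$ and $s\tl_Rt$, then $Y\Vdash_Rt$.
\end{lemma}

\begin{proof}
We use induction on the pair, with the notation of Definition \ref{def:order}. The case of two constants is clear. If $s\tl_Rf'\in F'$, use the witness $K=\emptyset$. Otherwise take a tight witness $K,T$ for $s$ and a homomorphism $h\colon L\to L'$. By induction, $Y\setminus K\Vdash_R^\ell\{t\}$. By Lemma \ref{lem:glue}, it suffices to realize $L'$ on $(Y,K)$. For short $\ell$ this is the induction hypothesis, so let $\ell=\ka$.

Write $h(p)$ for $h(\bar p)$. The new net consists of the pairs $(p,w)$ such that $w\preceq h(p)$ and $w\not\preceq h(a)$ for all $a\prec p$, ordered coordinatewise. The pair $(p,w)$ carries $C^p$ and is mapped to $w$. If $w\prec h(p)$, it has a child with the same set, so its remainders are empty.

Let $w=h(p)$, and put $S=\{r\succeq p:h(r)=w\}$. If $w$ is a leaf, then $Y\cap C^p$ is covered by the $\Pi_\ka$ sets $C^r$ with $r\in S$ terminal. So (a) follows from the induction hypothesis and Lemma \ref{lem:glue}(2).

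If $w$ is inner, then no $r\in S$ is terminal. By well-foundedness, for a.e.\ $\beta$ the remainder of $(p,w)$ is covered by the sets $Z^r_\beta$ with $r\in S$ of index below $\beta$. If $w$ is root-pointing, (c) follows from the induction hypothesis and Lemma \ref{lem:glue}(2) at level $\beta+2$. Otherwise the pointer of $(p,w)$ is $(a,k(w))$, where $a\preceq p$ is least with $k(w)\preceq h(a)$. For $r\in S$, clause (2) of Definition \ref{def:order} gives $k(r)\preceq a$. So $Y\cap Z^r_\beta$ misses $C^a$ by tightness, which proves (b).
\end{proof}

\section{Complete functions}

\subsection{Iterating to admissible ordinals}

Fix a countable model $M$. For a real $y$, put
\[
h_\mu=\HJ^\mu(m\oplus y),\qquad\alpha_{\mu+1}=\om_1^{h_\mu},\qquad\mathbb A_\mu=L_{\alpha_{\mu+1}}[h_\mu],\qquad M_y=M(\vec\alpha).
\]
An index in block $\mu$ is denoted by an $h_\mu$-recursive well-order together with an element of its field. Such notations can be recognized and compared using $h_{\mu+1}$. For an $h_\mu$-recursive well-order $a$, let $M_y(\mu,a)$ be the hull of (I2) with $\delta=|a|$. By (I1), it has a presentation whose elementary diagram is recursive in $h_\mu$, uniformly. A \emph{name} consists of $\mu$, $a$ and an element of this presentation. We code names by integers.

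\begin{lemma}\label{lem:effective}
The $\mu$-th measure of $M_y$ lives on $\alpha_{\mu+1}$. Every $x\leq_Ty$ is a point of $M_y$, and the following hold uniformly.
\begin{enumerate}
\item The truth at $x$ of a named $\Sigma_{\alpha_{\mu+1}}$ formula is $\Sigma_1$ over $\mathbb A_\mu$.
\item For short $\ell=\lambda_\mu+\xi$ of stage $\mu$ in $M_y(\mu,a)$, the truth at $x$ of a $\Sigma_\ell$ formula in this hull is c.e.\ in $h_\mu^{(\xi)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hulls are well-founded, so their transitive collapses belong to $\mathbb A_\mu$. Hence block $\mu$ of the iteration is $\Delta_1$ over $\mathbb A_\mu$, and its critical points are below $\alpha_{\mu+1}$. Every subset of $V_{\alpha_{\mu+1}}$ in $M_y$ comes from some time in this block, and so it is $\Delta_1$ over $\mathbb A_\mu$. This gives (1).

Suppose that $x$ satisfies no $C^i$. The map sending $i$ to the least $\delta$ with $x\not\models C^i[\delta]$ is total and $\Sigma_1$. By admissibility, it has arbitrarily large closure points $\beta=c^\mu_\beta$ below $\alpha_{\mu+1}$. By (I3), this gives \eqref{eq:point}.

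By (1) for the earlier stages, $h_\mu$ decides the named $\lambda_\mu$-basic formulas. By (I2), a formula as in (2) has all its subformulas in the hull. So it is a computable infinitary $\Sigma_{1+\xi}$ sentence relative to $h_\mu$, and (2) follows \cite{AK}.
\end{proof}

In (2), the jump is taken along the presentation of $\xi$ given by the hull. By Spector's uniqueness theorem, jumps along two notations for the same ordinal are uniformly Turing equivalent \cite{Sac}. So we may equally use a presentation that comes from another model.

\subsection{The function $\Omega_t$}

Let $t$ be a term of $M$, with image $t_y\in M_y$. We compute $\Omega_t(y)$ by descending through named subterms of $t_y$, starting at $t_y$, under the control of the program $e=y(0)$. Each step may record an integer \emph{comment}. The \emph{history} is the list of names and comments so far.

A subterm of stage $\mu$ is named in a hull $M_y(\mu,a)$. The well-order $a$ is empty at the start and whenever the stage has just increased. Names that we leave unspecified are obtained in the evident way from those already present. When we reach a constant, we output it.

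\emph{Short step.} Suppose we are at $b\to_\ell F$, with $\ell=\lambda_\mu+\xi$ short. Run machine $e$ on the history, with oracle $h_\mu^{(\xi)}$. If it returns a comment and a name, in the current hull, of a member of $F$, go to that member. Otherwise go to $b$.

\emph{Long step.} Suppose we are at $L\to_\alpha F$, with $\alpha=\alpha_{\mu+1}$. We run a process from time $|a|+\om$ up to time $\alpha$. It maintains a \emph{stack}, whose entries are the nodes on a path from the root to a leaf, each with a name and a comment. The initial stack is built \emph{by default}, that is, along the least available path in the well-order of $M_y$.

At time $\delta+1$, take the least integer, if any, that satisfies the $e$-th formula in $L_\delta[h_\mu]$ with the history as parameter. Read it as one of two instructions:
\begin{itemize}
\item Go to a given member of $F$, with a given comment.
\item Discard the entries above a given inner entry $w$, and create new entries up to a given leaf above $w$, with given comments.
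\end{itemize}
Its names must use a hull $M_y(\mu,a')$ with $|a'|<\delta$. Malformed instructions are ignored.

Suppose that the stack has changed cofinally often before a limit time $\beta$. Let $w$ be the last entry that stayed on the stack throughout a final segment of $\beta$. It exists because $L$ is well-founded, and it is inner.
\begin{itemize}
\item If $k(w)$ is not the root, discard the entries from $k(w)$ on, and rebuild by default.
\item Otherwise go to $B^w_{c^\mu_\beta}$, with the comment of $w$. To name it, take the well-order of type $\beta$ with least index and add a top element.
\end{itemize}

If the process never leaves the term, the stack is eventually constant. Indeed, otherwise the last permanent entry $w$ would receive new children cofinally often. By admissibility, the creation times of the first $\om$ of them would have a supremum $\beta<\alpha$. At time $\beta$ the process would discard $w$ or leave. So there is a final leaf $v$, and we go to $b_v$ with its comment.

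This defines $\Omega_t$. Each step of stage $\mu$ is uniformly computable from $h_{\mu+1}$. Hence $\Omega_t$ is $(\nu,0)$-measurable, and it is coded in every model that absorbs $M$.

In the next two lemmas, $M'$ is a countable model absorbing $M$, the term $t'$ is the copy of $t$, the function $A$ is coded in $M'$, and $W$ is a $0$-basic set.

\begin{lemma}\label{lem:upper}
Let $f$ be a continuous map coded in $M'$. If $A(x)\mathrel R\Omega_t(f(x))$ for all $x\in W$, then $W\Vdash_Rt'$ in $M'$.
\end{lemma}

\begin{proof}
For a point $x$ of $M'$, put $y=f(x)$. By Lemma \ref{lem:formulas} and (I1), $M_y$ embeds elementarily into $M(\vec\ka')$. A \emph{position} is a program and a history, together with ordinal values for the well-orders and indices in its names. A position determines a subterm $s$ of $t'$. Let $Y$ be the set of points in $W$ whose evaluation passes through it. The description below shows, step by step, that $Y$ is a formula. We prove $Y\Vdash s$ by induction on $s$. The lemma follows by Lemma \ref{lem:glue}(2), since the program depends continuously on $x$. For constants, the claim is the hypothesis.

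Let $s=b\to_\ell F$, with $\ell=\lambda_\mu+\xi$ short. The ordinal of $M_y$ that corresponds to $\xi$ is at most $\xi$. So, on $Y$, the event that the machine returns a given valid output is $\Sigma_\ell$ by Lemma \ref{lem:formulas}(3).

We must also fix the values of the new indices. Those from earlier blocks are below $\ka'_\mu$, and they are specified by $\lambda_\mu$-basic formulas. Indices from block $\mu$ occur only if $|a|=\beta+1$ for a limit $\beta$ with $\ell\geq c^\mu_\beta+2$. Apart from the marked top element, their values are specified below level $\lambda_\mu+\beta\leq c^\mu_\beta$, by Lemma \ref{lem:formulas}(2). So there are at most $|\ell|$ next positions in $F$, each given on $Y$ by a $\Sigma_\ell$ set. Let $K$ be the complement of their union, and apply the induction hypothesis.

Let $s=L\to_\ka F$. By Lemma \ref{lem:formulas} and induction on time, every event concerning the process up to a fixed time below $\ka$ is $\ka$-basic on $Y$. Let $K$ say that the process never leaves. Then $Y\setminus K$ is covered by $\ka$ many $\ka$-basic sets that fix the next position. The induction hypothesis and Lemma \ref{lem:tight} give $Y\setminus K\Vdash^\ka F$.

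Let $T$ consist of the descriptions of initial segments of stacks, including names, their values, comments and creation times. Let $C^p$ say that the process never leaves, and that the entries of $p$ are created and never discarded. Condition (a) holds by induction.

Let $p$ be nonterminal. For a.e.\ $\beta$, we have $c^\mu_\beta=\beta$, and the children of $p$ with index below $\beta$ are those with creation time below $\beta$. At a point of $Y\cap Z^p_\beta$, the entries of $p$ survive until time $\beta$, while every child created before $\beta$ is discarded before $\beta$. So the changes are cofinal in $\beta$. Hence $\beta<\alpha_{\mu+1}$, and the limit rule is applied to the last entry of $p$. This gives (b).

If $p$ is root-pointing, the next position is determined by the least index of a well-order of type $\beta$, and by the places of finitely many fixed ordinals in it. By Lemma \ref{lem:formulas}(2), this splits $Y\cap Z^p_\beta$ into countably many relatively $\Sigma_{\beta+2}$ pieces. The induction hypothesis and Lemma \ref{lem:glue}(2) give (c).
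\end{proof}

\begin{lemma}\label{lem:universal}
If $W\Vdash_Rt'$ in $M'$, then there is a real $d$ such that $A(x)\mathrel R\Omega_t(d\oplus x)$ for all reals $x$ satisfying $W$.
\end{lemma}

\begin{proof}
Let $d$ consist of the program described below, followed by $m'$, and put $y=d\oplus x$. Iterate $M'$ along the admissible ordinals of $y$. The resulting model $M'_y$ contains $M_y$ and its iteration, has $x$ as a point, and satisfies $W\Vdash t_y$.

At each subterm $s$, the program will be able to recover an $M'$-name of a formula $Y$ with $x\in Y$ and $Y\Vdash s$. This name uses the same $\mu$ and $a$ as the name of $s$. When $s$ is a constant, we get the conclusion. We always use the least witnesses for $Y\Vdash s$, so they lie in the same hull.

The program must convert $M'$-names of subterms and nodes into $M$-names. It reads off an expression as in (I1) from the diagram, and it must then find notations for the indices. An ordinal below $\alpha_{\rho+1}$ has an $M'$-name of stage $\rho$, and the ordinals up to it in that hull form an $h_\rho$-recursive well-order. This settles the blocks $\rho<\mu$, and also block $\mu$ in a long step. In a short step, block $\mu$ occurs only after a limit time $\beta$ at which the process left a term. We will arrange that $\beta$ is the $\beta$-th critical point of both iterations. The oracle then computes $h_\mu^{(\beta)}$. That jump compares $h_\mu$-recursive well-orders of length less than $\beta$, so it locates the indices in the prescribed well-order.

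At a short step, search for a set in the cover of $Y\setminus K$, taken disjoint from $K$, that contains $x$. This is possible by Lemma \ref{lem:effective}(2). If one is found, output the corresponding member of $F$ and record the set. If none is found, then $x\in Y\cap K\Vdash b$.

At a long step, let $T$ be the realization. Add empty sets so that each nonterminal node has children indexed by all ordinals below $\alpha$. We keep a path in $T$, display its image on the stack, and record its nodes in the comments. Each entry on the path has a queue of children, of order type $\om$. Whenever a child is created, we dovetail into the queue an enumeration of all ordinals below the current time.

First replace the default stack by a path to a terminal node. Then repeat the following.
\begin{enumerate}
\item Wait for an ordinal $\delta$, beyond the time of the last change, such that $x\notin C^p[\delta]$ for the last node $p$ of the path.
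\item Let $r$ be the first node of the path with $x\notin C^r[\delta]$. If $r$ is the root, find a set in the cover of $Y\setminus K$ that contains $x$, and leave accordingly.
\item Otherwise replace $r$ by the next child in its parent's queue. Extend the path to a terminal node, using new queues.
\end{enumerate}
This is a $\Sigma_1$ recursion in $\mathbb A_\mu$. We issue each instruction once $L_\delta[h_\mu]$ contains the record of the recursion so far and the required witnesses. Among these we include a fixed point of the enumeration of the critical points of $M'$, above the last change and all indices used so far.

Suppose that the limit rule is applied at time $\beta$. Default entries are removed by the next instruction, so the entry concerned corresponds to a node $p$ on our path. By continuity, $\beta$ is the $\beta$-th critical point for $M'$. It is inaccessible in $M'_y$, so it is also the $\beta$-th critical point for $M$. By (I3), it lies in the measure one set attached to $p$ in (b) or (c).

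Every child of $p$ with index below $\beta$ has been tried and refuted before $\beta$, while $p$ has not been refuted. Hence $x\in Y\cap Z^p_\beta$. If $p$ is root-pointing, this set is our next $Y$, by (c). Otherwise $x\notin C^{k(p)}$ by (b). We then cut the path so that it ends at $k(p)$, and return to (1). That wait succeeds, and the next instruction overwrites the default entries.

If the process never leaves, the path eventually ends at a fixed terminal node $p$. Then $x\in Y\cap C^p\Vdash b_{\bar p}$, as required.
\end{proof}

\subsection{Preservation of ordering}

For $t\in\Loop(\Q)$, let $\Omega_t$ be the function defined from any preimage of $t$ under some $j_M$. For a forest $F=\{t_n:n<\om\}$, put $\Omega_F(n^\frown y)=\Omega_{t_n}(y)$.

\begin{proof}[Proof of Proposition \ref{prop:meas}]
Two preimages of $t$ have the same copy in a model absorbing both of their models. So Lemmas \ref{lem:upper} and \ref{lem:universal} show that the degree does not depend on the choice.

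Suppose that the arrows have level below $\lambda_\mu+\xi$, and choose $M$ with $\mu,\xi<\nu$. The steps of stage below $\mu$ are computable from $h_\mu$. The other steps are short, and they are computable from $h_\mu^{(\zeta+1)}$ for some $\zeta<\xi$, uniformly.
\end{proof}

\begin{lemma}\label{lem:diag}
\begin{enumerate}
\item If $s\tl_Rt$, then $\Omega_s\leq_R\Omega_t$.
\item If $g\tl_\perp t$ for every $g$ in a forest $G$, then $\Omega_t\not\leq_w\Omega_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemmas \ref{lem:upper}, \ref{lem:mono} and \ref{lem:universal} in turn to $A=\Omega_s$.

For (2), part (1) gives $\Omega_G\leq_\perp\Omega_t$. If also $\Omega_t\leq_w\Omega_G$, then composition gives a continuous $\theta$ with $\Omega_t(\theta(y))\neq\Omega_t(y)$ for all $y$. By Lemmas \ref{lem:upper} and \ref{lem:universal}, there is $d$ with $\Omega_t(\theta(x\oplus x))=\Omega_t(d\oplus x)$ for all $x$. Taking $x=d$ gives a contradiction.
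\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:order}]
If $F\tl G$, use Lemma \ref{lem:diag}(1). Otherwise, by Lemma \ref{lem:dual}, some $t\in F$ satisfies $g\tl_\perp t$ for all $g\in G$. Then use Lemma \ref{lem:diag}(2).
\end{proof}

We can now see that loops cannot be omitted. Let $\Q$ be the antichain $\{0,1,2\}$. Let $L$ have a root with constant label $2$ and two leaves labeled $0$ and $1$, and put $E=L\to_{\om_1}\{2\}$. The function $\Omega_E$ guesses between $0$ and $1$, and it answers $2$ if it gives up or revises its guess infinitely often.

\begin{proposition}\label{prop:needed}
The function $\Omega_E$ is $(1,0)$-measurable. It is not equivalent to $\Omega_F$ for any forest $F$ all of whose loops have one node.
\end{proposition}

\begin{proof}
The first claim is Proposition \ref{prop:meas}. If the second fails, then $E$ is equivalent to a single term $t$ with only one-node loops. Take $t$ of least rank. If $t$ has level above $\om_1$, put $b=t$. Otherwise write $t=b\to_\ell F$. By minimality, $E$ is not below $b$ or any member of $F$. So Definition \ref{def:order} gives $\ell=\om_1$ and $L\tl b$.

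In either case $b$ has level above $\om_1$, and $0,1\tl b\tl E$. By definition, $b\tl E$ means that $b\tl q$ for some $q\in\Q$. Then $0,1\leq_\Q q$, which is false.
\end{proof}

\section{Proof of ontoness}

We return to a countable model $N$ and a function $A$ coded in it. An unmarked $\Vdash$ now means $\Vdash_=$.

\subsection{Lowering the level of a cover}

Let $D$ and $C_i$ be $\Pi_\ell$ sets. A \emph{resolution} is a sequence $(W_\eta,i_\eta)_{\eta<\theta}$, with $|\theta|\leq|\ell|$ and each $W_\eta$ an $\ell$-basic set, such that
\[
D\cap W_\eta\setminus\bigcup\nolimits_{\eta'<\eta}W_{\eta'}\subseteq C_{i_\eta}\qquad\text{for all }\eta<\theta.
\]
It is \emph{complete} if the $W_\eta$ cover $D$. The next lemma is a form of the Hausdorff--Kuratowski theorem.

\begin{lemma}\label{lem:HK}
If $\ell$ is short and the $C_i$ cover $D$, then there is a complete resolution.
\end{lemma}

\begin{proof}
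Let $\mathcal I$ consist of the $\ell$-basic $W$ such that some resolution covers $D\cap W$. It is an ideal, since resolutions can be concatenated. Suppose that it is proper, and take a generic point $x$ as in Corollary \ref{cor:ideal}. Basic sets disjoint from $D$ are in $\mathcal I$, so $x\in D$. Hence $x$ lies in some $C_i=\neg\bigvee_kV_k$. By genericity, some condition $W$ has $W\cap V_k\in\mathcal I$ for all $k$. Concatenate the corresponding resolutions and append $(W,i)$. This shows that $W\in\mathcal I$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $\ell\leq\ell'$, let $Y$ be $\ell$-basic, and let $G$ consist of terms of level at least $\ell'$. If $Y\Vdash^{\ell'}G$, then $Y\Vdash^\ell H_\ell$, where $H_\ell$ consists of the terms of level at least $\ell$ whose $\ell'$-components are in $G$.
\end{lemma}

\begin{proof}
We use induction on $\ell'$, and we may assume that $\ell<\ell'$ and $Y\neq\emptyset$. Two descents can be composed, because a component of a component is a component. So at successors we may assume that $\ell'=\ell+1$.

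\textbf{Case 1.} \emph{$\ell'=\ell+1$ with $\ell$ short.} The set $Y$ is covered by $\Pi_\ell$ sets $C_i$ with $Y\cap C_i\Vdash g_i\in G$. Take a complete resolution, and put $t_\eta=g_{i_\eta}\to_\ell\{t_{\eta'}:\eta'<\eta\}$. By induction on $\eta$, we have $Y\cap W_\eta\Vdash t_\eta$.

\textbf{Case 2.} \emph{$\ell'=\ka+1$.} Apply Lemma \ref{lem:long}(2) to the cover of $Y$. Label the leaves by the corresponding members of $G$, and put $k(v)=v$ at inner nodes. Since $Y$ is $\ka$-basic, the remainder of the root is empty a.e. Give the root any constant label $g\in G$. The net realizes the resulting loop $L$, so $Y\Vdash L\to_\ka\{g\}$.

\textbf{Case 3.} \emph{$\ell'$ is long.} By Lemma \ref{lem:long}(1), fewer than $\ell'$ sets of the cover suffice. They form a cover of some lower level, and the induction hypothesis applies.

\textbf{Case 4.} \emph{$\ell'$ is a short limit.} Call an $\ell'$-basic set $W$ \emph{good} if $W\Vdash^{\ell_1}H_{\ell_1}$ for all sufficiently large $\ell_1<\ell'$. By the induction hypothesis, this then holds for every $\ell_1<\ell'$ at which $W$ is basic. Each $\ell'$-test has level below $\ell'$, so the good sets form an ideal. The given cover shows that each point of $Y$ lies in a good set. By Corollary \ref{cor:ideal}, $Y$ is good.
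\end{proof}

\subsection{Common lower bounds}

Fix relations $R$ and $R'$. Let $G_\ell(s,t)$ consist of the terms $g$ of level at least $\ell$ with $g\tl_Rs$ and $g\tl_{R'}t$.

\begin{lemma}\label{lem:meet}
Let $s,t$ have level at least $\ell$, and let $Y$ be $\ell$-basic. If $Y\Vdash_Rs$ and $Y\Vdash_{R'}t$, then $Y\Vdash^\ell G_\ell(s,t)$.

Suppose in addition that $\ell\leq\ell^*$, that the fibers of $A$ are $\Sigma_{\ell^*}$, and that the arrows of $s$ and $t$ have level below $\ell^*$. Then only terms whose arrows have level below $\ell^*$ are needed.
\end{lemma}

\begin{proof}
We use induction on the pair $(s,t)$. By Lemmas \ref{lem:descent} and \ref{lem:comp}(1), we may raise $\ell$ as long as it does not exceed the levels of $s$ and $t$. If both are constants, raise $\ell$ until the fibers of $A$ are $\Sigma_\ell$, and use the values that $A$ takes on $Y$. Otherwise let $\ell$ be the smaller level, and write $s=L\to_\ell F$ and $t=L'\to_\ell F'$. The last assertion of the lemma will be clear, since each descent starts at a level at most $\ell^*$ and creates arrows only below that level.

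Put $G=G_\ell(s,t)$. Take tight witnesses $K,T$ and $K',T'$, and put $D=Y\cap K\cap K'$. The induction hypothesis for the pairs $(f,t)$ and $(s,f')$, with $f\in F$ and $f'\in F'$, gives
\begin{equation}\label{eq:exits}
Y\setminus D\Vdash^\ell G.
\end{equation}

Suppose first that $\ell$ is short, with $L=b$ and $L'=b'$. By induction, $D$ is covered by $\Pi_\ell$ sets $C_i$ with $D\cap C_i\Vdash g_i\in G_{\ell+1}(b,b')$. Take a complete resolution. Let $F_0\subseteq G$ be the set of terms used in \eqref{eq:exits}, and put
\[
t_\eta=g_{i_\eta}\to_\ell\bigl(F_0\cup\{t_{\eta'}:\eta'<\eta\}\bigr).
\]
By induction on $\eta$, we have $t_\eta\in G$ and $Y\cap W_\eta\Vdash t_\eta$. Together with \eqref{eq:exits}, this finishes the short case.

From now on, let $\ell=\ka$ be long. We will apply Lemma \ref{lem:HK} at level $\beta+1$ or $\beta$ for a.e.\ $\beta<\ka$, and take the ultraproduct of the resolutions. By normality, the result is a sequence of length less than $\ka^+$. For a.e.\ $\beta$, its members with index below $\beta$, truncated at $\beta$, form the $\beta$-th resolution. Under the ultraproduct, $\Pi_\beta$ sets become $\Pi_\ka$ sets, while $\beta$-basic sets and ordinals below $\beta$ become constant.

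\textbf{Step 1.} \emph{A product net.} For $p\in T$ and $p'\in T'$, put
\[
D(p,p')=Y\cap C^p\cap C^{p'},\qquad Z_\beta(p,p')=Y\cap Z^p_\beta\cap Z^{p'}_\beta.
\]
By recursion, we build a net $P(p,p')$ whose roots cover $D(p,p')$ diagonally. The nodes created at this step are said to have \emph{type} $(p,p')$. Whenever a net is placed above a node, its sets are intersected with the set of that node.

Let $P^+$ be the disjoint union of the nets for the pairs obtained by replacing one of $p,p'$ by a child. For a.e.\ $\beta$, the truncations of its roots with index below $\beta$ cover $D(p,p')[\beta]\setminus Z_\beta(p,p')$. There are three cases.

(A) \emph{Both nodes are terminal.} If $D(p,p')$ is empty, use the empty net. Otherwise, by induction, $D(p,p')\Vdash^{\ka+1}G_{\ka+1}(b_{\bar p},b_{\bar p'})$. Use the net given by Lemma \ref{lem:long}(2), and label its leaves by the corresponding terms.

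(B) \emph{They are not both terminal, and neither is root-pointing.} Use one root carrying $D(p,p')$, with $P^+$ above it.

(C) \emph{At least one is root-pointing.} Let $s_\beta=B^{\bar p}_\beta$ if $p$ is root-pointing, and $s_\beta=s$ otherwise. Define $t_\beta$ from $p'$ in the same way. For a.e.\ $\beta$, the induction hypothesis gives
\[
Z_\beta(p,p')\Vdash^{\beta+2}G_{\beta+2}(s_\beta,t_\beta).
\]
Resolve these covers at level $\beta+1$ and take the ultraproduct. We obtain $\Pi_\ka$ sets $V_\eta$ and sequences $(g^\eta_\beta)_\beta$ of terms. Let $P_\eta$ have a root carrying $D(p,p')\cap V_\eta$ and labeled $(g^\eta_\beta)_\beta$. Above this root, place $P^+$ and all $P_{\eta'}$ with $\eta'<\eta$. Let $P(p,p')$ be the disjoint union of $P^+$ and all the $P_\eta$.

In case (C), completeness of the resolutions gives the diagonal covering. Their defining property shows that the root $n$ of $P_\eta$ satisfies $Z^n_\beta\Vdash g^\eta_\beta$ a.e. The $\ka$-components of $s_\beta$ belong to $F\cup\{s\}$, and those of $t_\beta$ belong to $F'\cup\{t\}$. So Lemma \ref{lem:comp}(2) gives $\Comp_\ka(g^\eta_\beta)\subseteq G$.

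Let $P$ be the net for the pair of roots. Write $D^n$ for the set of $n\in P$, and $(p_n,p'_n)$ for its type. Types are monotone along $P$. In cases (B) and (C), we have $Z^n_\beta\subseteq Z_\beta(p_n,p'_n)$ a.e.

\textbf{Step 2.} \emph{Pointers.} For an inner node $n$ from case (A), put $k(n)=n$. For a node $n$ from case (B) or (C), let $k(n)$ be the least $a\preceq n$ such that
\[
k(p_n)\preceq p_a\quad\text{or}\quad k(p'_n)\preceq p'_a,
\]
omitting the alternative that refers to a terminal node, if there is one. By tightness and the choice of the nets in (A),
\begin{equation}\label{eq:kill}
Z^n_\beta\cap D^{k(n)}=\emptyset\quad\text{for a.e.\ }\beta.
\end{equation}

Delete all nodes with empty sets. By Lemma \ref{lem:long}(1), this affects neither the remainders nor the diagonal covering, a.e. By \eqref{eq:child} and \eqref{eq:kill}, each remaining node with a pointer still has a child. So the leaves of $P$ are labeled leaves from case (A).

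On each tree of $P$, the map $n\mapsto\bar p_n$ satisfies the three clauses of Definition \ref{def:order} for $R$. Clause (1) holds by (A). Clause (2) holds by the minimality of $k(n)$. If $\bar p_n$ is root-pointing, then $n$ comes from (C), so it is root-pointing and its label satisfies (3). The same is true of $n\mapsto\bar p'_n$ for $R'$.

\textbf{Step 3.} \emph{Choosing a tree.} For a.e.\ $\beta$, the set $D[\beta]$ is covered by the sets $D^r[\beta]$, where $r$ is a root of $P$ with index below $\beta$. Resolve these covers at the short level $\beta$, and take the ultraproduct. We obtain $\ka$-basic sets $W_\eta$ covering $D$, and roots $r_\eta$, such that
\[
D\cap W_\eta\setminus\bigcup\nolimits_{\eta'<\eta}W_{\eta'}\subseteq D^{r_\eta}.
\]
By induction on $\eta$, we find $t_\eta\in G$ with $Y\cap W_\eta\Vdash t_\eta$. Together with \eqref{eq:exits}, this will finish the proof. The earlier terms and \eqref{eq:exits} give
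\begin{equation}\label{eq:earlier}
Y\cap W_\eta\setminus D^{r_\eta}\Vdash^\ka G.
\end{equation}

Let $L_\eta$ be the tree of $P$ with root $r_\eta$, and let $g$ be one of its leaf labels. Then $g\in G$. Some root-pointing nodes $n$ of $L_\eta$ may still lack a label. For such $n$ and a.e.\ $\beta$, the set $W_\eta\cap Z^n_\beta$ is $(\beta+2)$-basic, and by \eqref{eq:kill} it is contained in the set in \eqref{eq:earlier}. Lemma \ref{lem:descent} gives $W_\eta\cap Z^n_\beta\Vdash^{\beta+2}H$, for a set $H$ of at most $|\beta|$ terms whose $\ka$-components are in $G$. Put $B^n_\beta=g\to_{\beta+2}H$. Use $g$ for all values of labels that are still undefined.

Let $F_\eta\subseteq G$ consist of the terms used in \eqref{eq:earlier} and the $\ka$-components of all the $B^n_\beta$. Then $t_\eta=L_\eta\to_\ka F_\eta$ is a term. The net realizes $L_\eta$ on $(Y\cap W_\eta,D^{r_\eta})$, so $Y\cap W_\eta\Vdash t_\eta$. The nodes that received new labels are not mapped to root-pointing nodes of $L$ or $L'$. So the two maps of Step 2 are homomorphisms, and $t_\eta\in G$.
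\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:onto}]
Let $A$ be $(\mu,\xi)$-measurable. We consider only forests whose arrows have level below $\lambda_\mu+\xi$.

Note first that a family of $0$-basic sets in a model covers all reals if it covers all points. This is because the reals of the model are points, and well-foundedness is absolute. Hence $\om^\om\Vdash^0G$ in a model implies $A\leq_w\Omega_G$, by Lemma \ref{lem:universal} applied in an absorbing model.

In a model coding $A$, the fibers of $A$ give a cover of level $\lambda_\mu+\xi$ by constants. So Lemma \ref{lem:descent} gives a forest $F$ with $A\leq_w\Omega_F$. By Lemma \ref{lem:wadge}, we can choose such an $F$ with $\Omega_F$ minimal.

Suppose that $\Omega_F\not\leq_wA$. Then $\Omega_t\not\leq_wA$ for some $t\in F$, and so $A\leq_\perp\Omega_t$. Take a model that codes $A$ and both reductions, and that absorbs the models of all members of $F$. By Lemma \ref{lem:upper}, $\om^\om$ is covered by $0$-basic sets $W$ such that $W\Vdash_\perp t'$ and $W\Vdash_{\leq_\Q}s'$ for some $s\in F$.

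Apply Lemma \ref{lem:meet} at level $0$ to each $W$. We obtain a forest $G$ such that $A\leq_w\Omega_G$, $G\tl F$, and $g\tl_\perp t$ for all $g\in G$. By Lemma \ref{lem:diag}, $\Omega_G\leq_w\Omega_F$ and $\Omega_t\not\leq_w\Omega_G$. Thus $\Omega_G<_w\Omega_F$, contrary to minimality. So $A\equiv_w\Omega_F$.
\end{proof}

This completes the proofs of Theorems \ref{thm:main} and \ref{thm:levels}.

\end{document}
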